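\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumerate,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{notn}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\SC}{{}^{*}\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Gf}{\Gamma^{\flat}}
\newcommand{\bz}{\mathbf{z}}
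\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\title[Existential closedness for the Gamma function]{Existential closedness for the Gamma function up to generic M\"obius transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gamma function, existential closedness, Stirling series, Stokes phenomenon}
\subjclass[2020]{33B15, 32A60, 30E15, 12J20}

\begin{document}

\begin{abstract}
The existential closedness conjecture of Eterovi\'c and Padgett concerns the Zariski density of the points of the graph of $\Gamma$ on a broad and free variety $V\subseteq\CC^{2n}$. We prove this density for every such variety, once the values of $\Gamma$ are moved by almost any tuple of M\"obius transformations. For the graph of $\Gamma$ itself, we prove it for varieties over an arbitrary free base whose fibres satisfy an explicit condition on Newton polytopes.
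\end{abstract}

\maketitle

\section{Introduction}

Euler's $\Gamma$ function is meromorphic on $\CC$, has no zeros, and has a simple pole with residue $(-1)^k/k!$ at each integer $-k\leq 0$. Its \emph{existential closedness problem} asks which systems of polynomial equations in $z_1,\ldots,z_n,\Gamma(z_1),\ldots,\Gamma(z_n)$ can be solved.

Let $V\subseteq\CC^{2n}$ be an irreducible variety, with coordinates $(\bz,\bw)$. It is \emph{broad} if for every $S\subseteq\{1,\ldots,n\}$ its projection to the coordinates $(z_i,w_i)_{i\in S}$ has dimension at least $|S|$. We call it \emph{free} if no $z_i$ is constant on $V$, and no relation $z_i=az_j+b$ with $i\neq j$ and $a,b\in\QQ$ holds on $V$. Eterovi\'c and Padgett \cite{EP} conjectured that these conditions force $V$ to meet the graph of $\Gamma$ in a Zariski dense set (degenerate cases such as $w_1=0$ have to be set aside). They proved this when $V$ has no constant coordinates and $z_1,\ldots,z_n$ are algebraically independent on $V$.

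Our main result applies to all broad and free varieties. Let $G=\mathrm{PGL}_2(\CC)$, and for $\bg\in G^n$ put
\[
\Gamma_{\bg}:=\{(\bz,\bw)\in\CC^{2n} : z_i\notin\ZZ^{\leq0}\text{ and } w_i=g_i(\Gamma(z_i))\text{ for all } i\}.
\]

\begin{theorem}\label{thm:main}
Let $V\subseteq\CC^{2n}$ be irreducible, broad and free. Then $V\cap\Gamma_{\bg}$ is Zariski dense in $V$ for almost every $\bg\in G^n$.
\end{theorem}

Broadness is also necessary (Corollary~\ref{cor:dichotomy}). We do not prove the conjecture in full for $\Gamma$ itself, since the identity may belong to the exceptional null set. The main purpose of $\bg$ is to put $V$ in general position with respect to the asymptotic values $0$ and $\infty$ of $\Gamma$. For a large class of varieties we can say explicitly what general position means, and this gives cases of the original conjecture in every dimension.

\begin{theorem}\label{thm:exact}
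Let $V\subseteq\CC^{2n}$ be irreducible and free. Suppose that $\bu=(z_1,\ldots,z_d)$ and $\bv=(w_{d+1},\ldots,w_n)$ together form a transcendence basis of $\CC(V)$, and that $L=\CC(\bz)$ is algebraic over $\CC(\bu)$. For $i\leq d$ let $w_i$ be a root of a non-zero polynomial $\sum_{m=0}^{N_i}a_{i,m}W^m$ with $a_{i,m}\in L[\bv]$, and write $\mathcal N$ for the Newton polytope with respect to $\bv$. Assume that
\begin{enumerate}
\item[\textup{(a)}] $\mathcal N(a_{i,m})\subseteq\mathcal N(a_{i,0})$ for all $i$ and $m$,
\end{enumerate}
and that at least one of the following holds:
\begin{enumerate}
\item[\textup{(b)}] $\mathcal N(a_{i,m})\subseteq\mathcal N(a_{i,N_i})$ for all $i$ and $m$;
\item[\textup{(b$'$)}] there is $\bu_0\in\ZZ^d$ such that, for every $j>d$, the Zariski closure of the projection of $V$ to the coordinates $(\bu,z_j)$ misses $\{\bu_0\}\times\ZZ$.
\end{enumerate}
Then the graph of $\Gamma$ meets $V$ in a Zariski dense set.
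\end{theorem}

The case $d=n$ recovers the theorem of \cite{EP} for varieties of dimension $n$. In general the base, that is, the projection of $V$ to the $\bz$-coordinates, can be any free variety.

The problem is modelled on Zilber's conjecture for the exponential function \cite{Zilber}. There the case of independent $z_i$ is due to Brownawell and Masser \cite{BM} (see also \cite{AKM}), and the results of \cite{Gallinaro,MM} go further by requiring the base to be a linear space or a curve. For the $j$ function the independent case was settled in \cite{EH}, and the general case recently by Aslanyan \cite{Aslanyan}. We share with the latter the reduction to a triangular system. Its other main tools, Ratner's theorems and the modular Ax--Schanuel theorem, depend on a group of symmetries that $\Gamma$ lacks. Theorem~\ref{thm:main} should also be compared with the results on blurrings in \cite{Kirby,AK}. There $V$ may meet any member of a dense family of translates of the graph, so it is enough to find one open set of good translates. Here almost every individual translate is shown to be good.

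We look for solutions near the poles of $\Gamma$. Since the residues are so small, a coordinate $z_i$ placed near a distant pole can make $\Gamma(z_i)$ take almost any value while hardly moving. The other coordinates cannot be placed at will, and we need to rule out cancellation among their $\Gamma$-values. We do this with the Stokes phenomenon of the Stirling series and an equidistribution argument.

These properties of $\Gamma$ are proved in \S\ref{sec:background}. Theorem~\ref{thm:exact} is proved in \S\ref{sec:exact}, and Theorem~\ref{thm:main} in \S\ref{sec:proof}.

\subsection{Notation and conventions}
\begin{enumerate}[(a)]
\item ``Almost every'' refers to Haar measure.
\item Two non-constant functions $z,z'$ are \emph{related} if $z\in\QQ z'+\QQ$.
\item $F$ is the field of convergent Puiseux series in $1/t$. It is algebraically closed, and $F^a$ is the algebraic closure of $\CC(t)$ in it. We view elements of $F$ as functions of large real $t$, and call them bounded or unbounded accordingly. If $z\in F\setminus\ZZ^{\leq0}$ is bounded, then $\Gamma(z)\in F^\times$.
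\item We write $\psi=\Gamma'/\Gamma$.
\item Dickson's lemma is the statement that a subset of $\NN^m$ has finitely many minimal elements for the coordinatewise order.
\end{enumerate}

\section{Background on \texorpdfstring{$\Gamma$}{Gamma}}\label{sec:background}

The difference equation gives, for $k\in\NN$,
\begin{equation}\label{eq:pole}
\Gamma(-k+\eta)=\frac{(-1)^k}{k!\,\eta}\,\Gamma(1+\eta)\prod_{m=1}^k\Big(1-\frac{\eta}{m}\Big)^{-1}.
\end{equation}
We write the formula of Stirling and the reflection formula as
\begin{equation}\label{eq:stirling}
\Gamma(z)=\sqrt{2\pi}\exp\big((z-\tfrac12)\log z-z+\mu(z)\big),\qquad
\Gamma(z)\Gamma(-z)=\frac{-\pi}{z\sin\pi z},
\end{equation}
where $\mu$ is holomorphic for $|\arg z|<\pi$. They imply
\begin{equation}\label{eq:psi}
\psi(z)=O\big(\log(2+|z|)+\dist(z,\ZZ^{\leq0})^{-1}\big).
\end{equation}
On closed subsectors of $|\arg z|<\pi$, the function $\mu$ has the Gevrey-$1$ asymptotic expansion
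\[
\hat\mu(z)=\sum_{m\geq1}\frac{B_{2m}}{2m(2m-1)}z^{1-2m},
\]
and $e^\mu$ and the derivatives of $\mu$ have the corresponding Gevrey-$1$ expansions \cite{Sauzin}. As $\hat\mu$ is odd, $\mu^*(z):=-\mu(-z)$ has the same expansion for $|\arg(-z)|<\pi$. By \eqref{eq:stirling}, if $\sigma=\pm1$ is the sign of $\Im(z)$, then
\begin{equation}\label{eq:jump}
\mu(z)-\mu^*(z)=\sum_{m\geq1}\frac{q^m}{m},\qquad q=e^{2\pi i\sigma z}.
\end{equation}

\subsection{Independence of Stirling series}

A power series in $1/s$ is \emph{$\kappa$-summable} in the direction $\theta$ if it is the Gevrey-$1/\kappa$ expansion of a holomorphic function, its \emph{sum}, on a sector bisected by $\theta$ of opening greater than $\pi/\kappa$. Multisummation is an algebra homomorphism which extends all these summations \cite{MR,Balser}. We use it in the following form.

\begin{fact}\label{fact:sum}
Let $\hat y_1,\ldots,\hat y_N$ be power series in $1/s$, where $\hat y_\nu$ is $\kappa_\nu$-summable in the direction $\theta$ and $\kappa_\nu\geq1$. If a polynomial whose coefficients are convergent Laurent series vanishes at $(\hat y_1,\ldots,\hat y_N)$, then it vanishes at their sums near the ray $\arg s=\theta$.
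\end{fact}

The next proof uses the logarithm of the Stokes automorphism. This idea comes from \'Ecalle's alien calculus and from Ramis's density theorem in differential Galois theory.

\begin{prop}\label{prop:formal}
Let $z_1,\ldots,z_n\in F$ be unbounded and pairwise unrelated. Then the formal series $\exp\hat\mu(z_j)$ and $\hat\mu^{(r)}(z_j)$, for $1\leq j\leq n$ and $r\geq1$, are algebraically independent over $F$.
\end{prop}

\begin{proof}
Write $t=s^e$, so that each $z_j$ lies in the field $F_0$ of convergent Laurent series in $1/s$, with a pole of order $\kappa_j$. Fix $R$, and put $\hat y_{j,0}=\exp\hat\mu(z_j)$ and $\hat y_{j,r}=\hat\mu^{(r)}(z_j)$ for $1\leq r\leq R$. Let $\pp\subset F_0[Y_{j,r}]$ be the ideal of their relations. Since $F$ is algebraic over $F_0$, it suffices to show that $\pp=0$.

Call $\theta$ \emph{singular for $j$} if the leading term of $z_j$ is purely imaginary on $\arg s=\theta$. In any other direction the $\hat y_{j,r}$ are $\kappa_j$-summable. Their sums are obtained by replacing $\hat\mu$ with $\mu$ or $\mu^*$, according as that leading term has positive or negative real part.

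Fix $j_0$ and a direction $\theta$ singular for $j_0$. Let $S$ be the set of $j$ for which $\theta$ is singular. The tuples $\by^-,\by^+$ of sums in the directions on either side of $\theta$ continue to a sector around $\theta$, where both have the expansion $\hat\by$. By Fact~\ref{fact:sum}, $\pp$ vanishes at both. For $j\in S$ let $\sigma_j$ be the sign of $\Im(z_j)$ in this sector, and put $q_j=e^{2\pi i\sigma_jz_j}$. By \eqref{eq:jump} there are signs $\tau_j$ such that $P(\by^+)=(e^{\mathcal D}P)(\by^-)$ for every polynomial $P$, where
\[
\mathcal D=\sum_{j\in S}\tau_j\sum_{m\geq1}\frac{q_j^m}{m}D_{j,m},\qquad
D_{j,m}=Y_{j,0}\frac{\partial}{\partial Y_{j,0}}+\sum_{r=1}^R(2\pi i\sigma_jm)^r\frac{\partial}{\partial Y_{j,r}}.
\]

Write $q_j=b_je^{\omega_j}$ with $\omega_j\in s\CC[s]$ and $b_j\in F_0^\times$. Choose a ray near $\theta$ on which the leading term of every non-zero integer combination of the $\omega_j$ has non-zero real part. Write $\omega\prec\omega'$ if $\Re(\omega-\omega')\to-\infty$ on this ray. Then $\omega_j\prec0$. By Dickson's lemma, each element of the monoid generated by the $\omega_j$ has finitely many representations $\omega(\mathbf m)=\sum m_j\omega_j$, and each non-empty subset of this monoid has a largest element. We may therefore collect terms and write
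\[
\mathcal D=\sum_\omega e^\omega\mathcal D_\omega,\qquad e^{\mathcal D}=\sum_\omega e^\omega E_\omega,
\]
with operators $\mathcal D_\omega,E_\omega$ on $F_0[Y_{j,r}]$.

We claim that every $E_\omega$ preserves $\pp$. Otherwise take $P\in\pp$ and the largest $\omega_0$ with $E_{\omega_0}P\notin\pp$. We have $0=P(\by^+)=\sum_{\mathbf m}c_{\mathbf m}(s)\mathbf q^{\mathbf m}$, and Cauchy's estimates in $\mathbf q$ give $|c_{\mathbf m}(s)|\leq 2^{|\mathbf m|}|s|^C$. The terms with $\omega(\mathbf m)=\omega$ add up to $e^\omega(E_\omega P)(\by^-)$, which is zero for $\omega\succ\omega_0$. By Dickson's lemma, the terms with $\omega(\mathbf m)\prec\omega_0$ contribute $O(|s|^{-N}|e^{\omega_0}|)$ for every $N$. So $(E_{\omega_0}P)(\by^-)$ has zero asymptotic expansion, which means that $E_{\omega_0}P\in\pp$. This proves the claim. Taking the logarithm of $e^{\mathcal D}$, we see that every $\mathcal D_\omega$ preserves $\pp$ as well.

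Let $T$ be the set of $j\in S$ with $\omega_j\in\QQ^{>0}\omega_{j_0}$. Choose $\omega$ and positive integers $m_j$ with $\omega=m_j\omega_j$ for all $j\in T$. For every integer $\nu\geq1$,
\[
\nu\mathcal D_{\nu\omega}=\sum_{j\in T}\frac{\tau_j}{m_j}\big(b_j^{m_j}\big)^\nu D_{j,\nu m_j}.
\]
The elements $b_j^{m_j}$ are distinct, because $q_j^{m_j}=q_{j'}^{m_{j'}}$ would make $z_j$ and $z_{j'}$ related. So the sequences $\nu\mapsto(b_j^{m_j})^\nu\nu^r$ are linearly independent over $F_0$. It follows that the $F_0$-span of the $\mathcal D_{\nu\omega}$ contains $Y_{j_0,0}\,\partial/\partial Y_{j_0,0}$ and $\partial/\partial Y_{j_0,r}$ for $1\leq r\leq R$.

Thus $\pp$ is stable under these operators for every $j_0$. A non-zero ideal with this property contains a monomial in the $Y_{j,0}$. As $\hat y_{j,0}\neq0$, we conclude that $\pp=0$.
\end{proof}

\subsection{Behavior of \texorpdfstring{$\Gamma$}{Gamma} along the integers}

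We will let $t$ tend to infinity through the integers, and it is convenient to do so along a non-principal ultrafilter $\mathcal U$ on $\NN$. Let $\SC$ be the corresponding ultrapower of $\CC$, and let $t\in\SC$ be the class of the identity sequence. Functions on $\CC$ extend to $\SC$ termwise, and statements of analysis in $\SC$ are understood by \L o\'s's theorem. Put
\[
\OO=\{x:|x|\leq t^N\text{ for some }N\in\NN\},\qquad
\mm=\{x:|x|\leq t^{-N}\text{ for all }N\in\NN\}.
\]
Then $\OO$ is a valuation ring with maximal ideal $\mm$, and $F^\times\subset\OO^\times$. Let $\val$ be its valuation. We write $x\approx y$ if $x/y\in1+\mm$.

\begin{defn}
Non-zero elements $x_1,\ldots,x_n\in\SC$ are \emph{valuation independent} over a field $F'\subseteq F$ if
\[
\val\Big(\sum_ac_a\bx^a\Big)=\min\{\val(\bx^a):c_a\neq0\}
\]
for every non-zero polynomial with coefficients $c_a\in F'$.
\end{defn}

Such elements are algebraically independent over $F'$. The property is preserved when the $x_j$ are multiplied by elements of $F'^\times(1+\mm)$, and under invertible monomial changes of variables.

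\begin{defn}
We call $z\in F$ \emph{polar} if $z\in\QQ[t]$, its constant term is an integer, and it tends to $-\infty$. If every positive integer divides $t$ in $\SC$, a polar $z$ is a negative integer $-k$ of $\SC$, and we put $\Gf(z)=(-1)^k/k!$. For all other $z\in F\setminus\ZZ^{\leq0}$ we put $\Gf(z)=\Gamma(z)$.
\end{defn}

\begin{prop}\label{prop:values}
The ultrafilter can be chosen so that every positive integer divides $t$ and the following statements hold.
\begin{enumerate}[\upshape(i)]
\item Let $z\in F\setminus\ZZ^{\leq0}$ and $\eta\in\mm$. If $z$ is not polar, then $z+\eta$ is not a pole and $\Gamma(z+\eta)\approx\Gf(z)$. If $z$ is polar and $\eta\neq0$, then $\eta\,\Gamma(z+\eta)\approx\Gf(z)$.
\item If $z\in F$ is unbounded, then $\val\Gf(z)\neq0$.
\item If $z_1,\ldots,z_n\in F$ are unbounded and pairwise unrelated, then $\Gf(z_1),\ldots,\Gf(z_n)$ are valuation independent over $F$.
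\end{enumerate}
\end{prop}

The choice of $\mathcal U$ has to control oscillating factors such as $e^{it\log t}$. Let $\hat A$ be the ring of formal Puiseux series in $1/t$ whose coefficients are polynomials in $\log t$. Let $\Lambda$ be the $\QQ$-vector space of finite sums
\[
\lambda=b\log t+i\sum_{r\in\QQ^{>0}}(\alpha_r+\beta_r\log t)t^r,\qquad b\in\CC,\quad\alpha_r,\beta_r\in\RR.
\]
Fix a complement $\Lambda'$ of $\Lambda_0=\QQ\log t+2\pi i\,t\,\QQ[t]$ in $\Lambda$, and form the group ring $\mathcal E=\bigoplus_{\lambda\in\Lambda'}\hat A\,e^\lambda$. By Borel's lemma, each element of $\hat A$ is the asymptotic expansion of a function of $t$, which is unique up to functions that are $O(t^{-N})$ for all $N$. This defines a ring homomorphism $\mathcal E\to\OO/\mm$.

\begin{lemma}\label{lem:ultra}
There is a non-principal ultrafilter containing $N\NN$ for every $N\geq1$ for which $\mathcal E\to\OO/\mm$ is injective.
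\end{lemma}

\begin{proof}
Give the term $t^r(\log t)^me^\lambda$ the order $r+\Re(b)$. For $0\neq f\in\mathcal E$, let $\ord f$ be the largest order of its terms. The group ring of a torsion-free abelian group over a domain is a domain, so $\ord(ff')=\ord f+\ord f'$. Represent each $f$ by a function. For $\delta>0$ we have $|f(t)|\leq t^{\ord f+\delta}$ for large $t$.

We claim that $|f(t)|\geq t^{\ord f-\delta}$ for infinitely many $t\in N\NN$. Write
\[
f(t)=t^{\ord f}(\log t)^m\Big(\sum_\nu c_\nu e^{i\varphi_\nu(t)}+o(1)\Big),
\]
where $c_\nu\neq0$ and $\varphi_\nu=\Im(\lambda_\nu)$, for distinct $\lambda_\nu\in\Lambda'$ whose real parts agree modulo $\QQ\log t$. A difference $\varphi=\varphi_\nu-\varphi_{\nu'}$ with $\nu\neq\nu'$ is then not in $2\pi t\,\QQ[t]$. There are two possibilities.

If $\varphi\in\beta\log t+2\pi t\,\QQ[t]$ with $\beta\neq0$, then after replacing $N$ by a multiple, $e^{i\varphi(Nx)}$ is a constant times $x^{i\beta}$ for $x\in\NN$. Otherwise $|\varphi(Nx)/2\pi-p(x)|/\log x\to\infty$ for every $p\in\QQ[x]$. By Boshernitzan's theorem \cite{Bosh}, a Hardy field function of polynomial growth with this property is uniformly distributed modulo $1$ on $\NN$. In both cases $e^{i\varphi(Nx)}$ has logarithmic mean zero. So $|\sum c_\nu e^{i\varphi_\nu(Nx)}|^2$ has logarithmic mean $\sum|c_\nu|^2>0$, and the claim follows.

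Apply the claim to a product of finitely many elements, and the upper bound to its factors. This shows that the sets $\{t:|f(t)|\geq t^{\ord f-1}\}$, the sets $N\NN$ and the cofinite sets together have the finite intersection property. Any ultrafilter containing them will do.
\end{proof}

We fix such an ultrafilter for the rest of the paper, and regard $\mathcal E$ as a subring of $\OO/\mm$.

\begin{proof}[Proof of Proposition~\ref{prop:values}]
Let $A\subset\hat A$ consist of the series which converge whenever a complex number is substituted for $\log t$. Let $E\subset\OO/\mm$ be the fraction field of $\bigoplus_{\lambda\in\Lambda'}Ae^\lambda$.

Consider the group $\mathcal H$ of elements $h=\exp(f_1+f_2\log t)$ with $f_1,f_2\in F$. It contains $F^\times$. If a positive power of $t$ occurs in $f_1$ or $f_2$ with a coefficient that is not purely imaginary, then $\val h\neq0$. Otherwise $h$ is the product of some $e^\lambda$, $\lambda\in\Lambda$, and a function with expansion in $A$. Since $e^{\lambda_0}\in t^{\QQ}$ for $\lambda_0\in\Lambda_0$, in this case $h$ is a unit with residue in $E$.

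Suppose that $z$ is unbounded and not polar, and that its leading coefficient is a negative real number. Choose the sign so that $q=e^{\pm2\pi iz}\in\OO$, and let $z_0$ be the bounded part of the series $z$. By Lemma~\ref{lem:ultra}, the residue of $q$ can equal $1$ only if $z-z_0\in t\,\QQ[t]$ and $z_0\in\ZZ$, which has been excluded. So $1-q$ is a unit with residue in $E$, and $\dist(z,\ZZ^{\leq0})\notin\mm$. For the remaining non-polar $z\in F\setminus\ZZ^{\leq0}$ this last property is clear. Now (i) follows from \eqref{eq:psi} and \eqref{eq:pole}.

Let $z$ be unbounded. We apply Stirling's formula to $-z$ if the leading coefficient of $z$ is negative, and to $z$ otherwise. With the reflection formula this gives
\begin{equation}\label{eq:shape}
\Gf(z)=h\,\rho\,M,
\end{equation}
where $h\in\mathcal H$, the unit $\rho$ is $1$ or $(1-q)^{-1}$, and $M$ is $e^{\mu(z)}$ or $e^{\mu^*(z)}$. The residue of $M$ is $\exp\hat\mu(z)$. Up to a constant, the coefficient $f_2$ of $\log t$ in $\log h$ is a positive multiple of $z$. So $\val h\neq0$ if $\Re(z)$ is unbounded. If $\Re(z)$ is bounded, then $\log|h|\sim-\pi|z|/2$. This proves (ii).

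For (iii), put $\hat M_j=\exp\hat\mu(z_j)$. These elements are algebraically independent over $E$. Indeed, from a relation we could clear denominators, extract the coefficient of a suitable $e^\lambda$, and substitute a suitable number for $\log t$, contradicting Proposition~\ref{prop:formal}. Now evaluate a non-zero polynomial over $F$ at the $\Gf(z_j)$, and divide by one of its monomials of least valuation. By \eqref{eq:shape}, the residue of the quotient is the value at $(\hat M_1,\ldots,\hat M_n)$ of a non-zero Laurent polynomial over $E$. So it is not zero.
\end{proof}

We also need a functional consequence of these results. It is an independence statement of Ax--Lindemann type. For earlier results of this kind see \cite{DVP}, which treats shifts of one variable, and \cite{EPZ}.

\begin{cor}\label{cor:AL}
Let $z_1,\ldots,z_n$ be non-constant, pairwise unrelated rational functions on an irreducible variety $V$. Then each of the families $\{\Gamma(z_j)\}_j$ and $\{\psi^{(r)}(z_j)\}_{j,\,r\geq0}$ is algebraically independent over $\CC(V)$.
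\end{cor}

\begin{proof}
Suppose there is a relation, and take a countable field of definition for all the data. Choose two points, generic over this field, at which each $z_j$ takes two different values. Restricting to an irreducible curve through them, we may assume that $V$ is a curve.

Let $1/t$ be a local parameter at a pole of $z_1$, so that $\CC(V)\subset F$. After rotating $t$, no unbounded $z_j$ has a negative leading coefficient. The functions attached to the bounded $z_j$ lie in $F$, and by induction on $n$ they are independent over $\CC(V)$. So it suffices to show that those attached to the unbounded $z_j$ are independent over $F$.

For $\Gamma$ this follows from Proposition~\ref{prop:values}(iii). The asymptotic expansion of $\psi^{(r)}(z_j)$ lies in $\hat\mu^{(r+1)}(z_j)+F+\QQ\log t$. Expanding a relation and substituting $0$ for $\log t$ would contradict Proposition~\ref{prop:formal}.
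\end{proof}

\begin{notn}\label{notn:curve}
Given an integer $D\geq1$ and $\bu_0\in\ZZ^d$, put
\[
\bl=(\ell_1,\ldots,\ell_d):=\bu_0-\big(t,t^{D+1},\ldots,t^{(D+1)^{d-1}}\big),\qquad\epsilon_i:=\Gf(\ell_i).
\]
No non-zero complex polynomial of degree at most $D$ vanishes at $\bl$. Each $\ell_i$ is polar, and $\epsilon_i\in\mm$ and $\epsilon_{i+1}/\epsilon_i\in\mm$. More generally, $\val(\Gf(z)/\Gf(z'))\neq0$ whenever $z,z'$ are polar and $z-z'$ is not constant.
\end{notn}

\section{The case of an Algebraic Base}\label{sec:exact}

We now prove Theorem~\ref{thm:exact} by placing $\bu$ close to $\bl$. This may force other coordinates close to poles, as happens when $z_3=z_1+z_2$. Condition (b$'$) prevents this. Under condition (b) we deal with it through the following change of variables.

\begin{lemma}\label{lem:val}
Let $L$ be a field and $K$ a finite extension of $L(\bv)$, where $\bv=(w_{d+1},\ldots,w_n)$ are indeterminates. Let $w_1,\ldots,w_d\in K$ be roots of non-zero polynomials over $L[\bv]$ which satisfy \textup{(a)} and \textup{(b)}. For each $j>d$ let $y_j$ be either $w_j$, or $w_j/w_i$ for some $i\leq d$. Let $\alpha_j$, $j>d$, lie in a divisible ordered abelian group.

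Then $K$ has a valuation $\nu$, trivial on $L$, such that $\nu(w_i)=0$ for $i\leq d$ and
\[
\nu\Big(\sum_ac_a\by^a\Big)=\min\{a\cdot\alpha:c_a\neq0\}
\]
for all non-zero polynomials over $L$. In particular, $\by$ is a transcendence basis of $K$ over $L$.
\end{lemma}

\begin{proof}
Choose $\QQ$-linearly independent real numbers $r_j$. Give $w_j$ the value $(\alpha_j,r_j)$ in the lexicographic product, and extend the resulting valuation of $L(\bv)$ to a valuation $\nu'$ of $K$. By (a) and (b), both $1/w_i$ and $w_i$ are integral over its valuation ring, for $i\leq d$. Hence $\nu'(y_j)=(\alpha_j,r_j)$, and distinct monomials in $\by$ have distinct values. Take $\nu$ to be the first component of $\nu'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $X$ be the closure of the projection of $V$ to the $\bz$-coordinates, so $\dim X=d$. We may assume that the coefficients of the $a_{i,m}$ are regular on $X$. For $j>d$ let $\iota(j)$ be the least $i$ with $\partial z_j/\partial u_i\neq0$.

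Take $\bl$ as in Notation~\ref{notn:curve}, using the point $\bu_0$ of (b$'$) if that condition holds. We choose $D\geq\deg X$ so large that finitely many non-zero polynomials in $\bu$, which arise below and do not depend on $D$, do not vanish at $\bl$.

\emph{Step 1: a point of the base.} The projection of $V$ to $(\bu,\bv)$ is dominant. So $V$ has a point over $(\bl,\bv)$, with $\bv$ indeterminate, in the algebraic closure of $F^a(\bv)$. Its first $n$ coordinates form a point $\bz^0\in X(F^a)$, and it generates a finite extension $K^0$ of $F^a(\bv)$.

By the choice of $D$, the polynomials $a_{i,m}$ keep their Newton polytopes at $\bz^0$. Also, the leading coefficient and the discriminant of the minimal polynomial of each $z_j$ over $\CC(\bu)$ do not vanish at $\bl$. Hence $z_j$ has a holomorphic branch $Z_j(\bu)$ through $z_j^0$, defined on a polydisc of radius $t^{-C}$ about $\bl$ and bounded there by $t^C$, for some $C$. We may further assume that $A_j:=(\partial Z_j/\partial u_{\iota(j)})(\bl)\neq0$.

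A proper hyperplane section of $X$ projects into a hypersurface of $\CC^d$ of degree at most $\deg X$. Since $V$ is free, it follows that the $z_j^0$ are non-constant and pairwise unrelated. We apply Proposition~\ref{prop:values}(iii) to the unbounded ones and Corollary~\ref{cor:AL} to the bounded ones, and find that
\begin{equation}\label{eq:indep}
\Gf(z_1^0),\ldots,\Gf(z_n^0)\text{ are valuation independent over }F^a.
\end{equation}
Under (b$'$), no $z_j^0$ with $j>d$ is polar, as one sees by setting $t=0$.

\emph{Step 2: an approximate solution.} For $j>d$ put
\[
(y_j,\;y_j^0)=\begin{cases}
\big(w_j,\ \Gf(z_j^0)\big)&\text{if $z_j^0$ is not polar},\\[2pt]
\big(w_j/w_{\iota(j)},\ \Gf(z_j^0)/(A_j\epsilon_{\iota(j)})\big)&\text{if $z_j^0$ is polar}.
\end{cases}
\]
By \eqref{eq:indep}, $\by^0$ is valuation independent over $F^a$. We claim that there is a point $p^0=(\bz^0,\bw^0)\in V(\SC)$ at which $\by=\by^0$, such that for $i\leq d$ we have $1/w_i^0\in\OO$, and also $w_i^0\in\OO$ under (b).

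Under (b), apply Lemma~\ref{lem:val} to $K^0$ with $\alpha_j=\val y_j^0$. As $\SC$ is algebraically closed, the isomorphism of valued fields $F^a(\by)\to F^a(\by^0)$ extends to an embedding of valued fields $K^0\to\SC$, which gives $p^0$. Under (b$'$) we have $\by=\bv$, and any extension to $K^0$ will do, since (a) makes $1/w_i^0$ integral over $\OO$.

\emph{Step 3: stability.} The functions $(\bu,\by)$ form a transcendence basis of $\CC(V)$, by hypothesis or by Lemma~\ref{lem:val}. So there is a non-zero polynomial $\Delta(\bu,\by)$ such that $V\setminus\{w_1\cdots w_d=0\}$ is a finite unramified covering over $\{\Delta\neq0\}$. Also, each $w_i$ with $i\leq d$ is a root of a non-zero polynomial $\sum_mc_{i,m}(\bu,\by)W^m$. There are finitely many possibilities for the tuple $\by$. We may thus assume that the non-zero coefficients of $\Delta$ and of the $c_{i,m}$, as polynomials in $\by$, do not vanish at $\bl$.

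Let $\mathcal B$ be the set of $(\bu,\by)$ with $u_i-\ell_i\in\mm$ and $y_j\approx y_j^0$ for all $i,j$. By valuation independence, $\Delta$ and the non-zero $c_{i,m}$ are constant on $\mathcal B$ up to $\approx$, and in particular have no zeros there.

If the coefficients of two polynomials agree up to $\approx$, then each non-zero root of one is $\approx$ to a root of the other. To see this, rescale so that the root and the largest coefficient are $1$, and reduce modulo $\mm$. Consequently $w_i$ takes values in finitely many $\approx$-classes over $\mathcal B$. Distinct classes are separated by circles. So on any lift, starting at $p^0$, of a path in $\mathcal B$, we have
\begin{equation}\label{eq:stable}
w_i\approx w_i^0\qquad(i\leq d).
\end{equation}

\emph{Step 4: an exact solution.} For $\bxi\in\SC^d$ with all $|\xi_i|\leq\frac12$, put
\[
\eta_i=\epsilon_i(1+\xi_i)/w_i^0\in\mm,\qquad z_i=\ell_i+\eta_i\quad(i\leq d),\qquad z_j=Z_j(\bu)\quad(j>d).
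\]
Put $y_j=\Gamma(z_j)$ if $z_j^0$ is not polar, and $y_j=\Gamma(z_j)/\Gamma(z_{\iota(j)})$ if it is. In the second case (b) holds, so $\eta_{i+1}/\eta_i\in\mm$, and therefore $z_j-z_j^0\approx A_j\eta_{\iota(j)}$. In both cases Proposition~\ref{prop:values}(i) gives $y_j\approx y_j^0$.

Thus $\bxi\mapsto(\bu,\by)$ maps the polydisc into $\mathcal B$. Join the image of $\bxi=0$ to $(\bl,\by^0)$ by a segment, and lift from $p^0$. We get a continuous family of points $p(\bxi)\in V$ with the $\bz$-coordinates just defined. Since $\Gamma(z_i)\approx w_i^0/(1+\xi_i)$ for $i\leq d$, \eqref{eq:stable} gives
\[
\Psi_i(\bxi):=\frac{w_i}{\Gamma(z_i)}-1\in\xi_i+\mm.
\]
By Brouwer's theorem, $\bxi\mapsto\bxi-\Psi(\bxi)$ has a fixed point in the polydisc. At the corresponding point $p$ we have $w_i=\Gamma(z_i)$ for $i\leq d$. By the definition of $\by$, the same then holds for $i>d$.

\emph{Step 5: density.} For $1\leq j\leq n$ consider $(z_j-z_j^0)w_j$ if $z_j^0$ is polar, and $w_j$ if it is not. These $n$ elements of $F^a(p)$ are $\approx\Gf(z_j^0)$, so they are algebraically independent over $F^a$ by \eqref{eq:indep}. As $\dim V=n$, the point $p$ lies on no proper subvariety $Z$ of $V$ defined over $\CC$. By \L o\'s's theorem, $V\setminus Z$ contains a complex point of the graph of $\Gamma$.
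\end{proof}

\begin{ex}
Condition (a) holds if each $w_i$, $i\leq d$, is a Laurent polynomial in $\bv$ over $L$ whose Newton polytope contains the origin. For instance, (a) and (b$'$) hold for the system
\[
\Gamma(x)+\Gamma(xy+\tfrac12)=\Gamma(y)+\Gamma(yz+\tfrac12)=\Gamma(z)+\Gamma(zx+\tfrac12)=1.
\]
So its solutions are Zariski dense in the associated subvariety of $\CC^{12}$.
\end{ex}

\begin{cor}\label{cor:finite}
Let $V$ be as in Theorem~\ref{thm:exact}, but do not assume \textup{(a)}, \textup{(b)} or \textup{(b$'$)}. There is a finite set $E\subset\mathbb P^1(\CC)$ such that $V\cap\Gamma_\bg$ is Zariski dense in $V$ whenever $g_j=1$ for $j>d$ and $g_i(0),g_i(\infty)\notin E$ for $i\leq d$. If \textup{(b$'$)} holds, one may instead take $g_i(w)=w+c_i$ with $c_i\notin E$ for $i\leq d$.
\end{cor}

\begin{proof}
View the polynomial of $w_i$ as a polynomial in $\bv$ whose coefficients are binary forms over $L$. Let $E$ be the set of complex zeros of all these non-zero forms. After the substitution $w_i=g_i(w_i')$, the constant coefficient involves every monomial in $\bv$ that occurs at all, provided $g_i(0)\notin E$. So does the leading coefficient, provided $g_i(\infty)\notin E$. Now apply Theorem~\ref{thm:exact} to the transformed variety.
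\end{proof}

By Lemma~\ref{lem:triangular} below, this applies, after renumbering, to every broad and free product $X\times W\subset\CC^n\times\CC^n$ of dimension $n$.

\section{Proof of the Main Result}\label{sec:proof}

\subsection{The general set-up}

We may assume that $\dim V=n$. Indeed, if $\dim V>n$, a very general hyperplane section of $V$ is irreducible. It is broad, because only the generically finite projections lose a dimension. It is free, because it contains two independent generic points of $V$. Countably many such sections have a Zariski dense union, so it suffices to treat each of them.

In general the arguments $z_j$ now depend on values of $\Gamma$. As in \cite{Aslanyan}, this dependence can be made triangular.

\begin{lemma}\label{lem:triangular}
After renumbering, there is $d\geq1$ such that $\bu=(z_1,\ldots,z_d)$ and $\bv=(w_{d+1},\ldots,w_n)$ form a transcendence basis of $\CC(V)$, and each $z_j$ with $j>d$ is algebraic over $\CC(\bu,w_{d+1},\ldots,w_{j-1})$.
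\end{lemma}

\begin{proof}
Rado's theorem \cite{Rado} says that finitely many sets of vectors have linearly independent representatives if any $m$ of the sets span a space of dimension at least $m$. By broadness, it applies to the sets $\{dz_i,dw_i\}$. So there is a transcendence basis $(z_i)_{i\in I},(w_j)_{j\notin I}$. Choose one with $I$ maximal.

On the complement of $I$, draw an edge $m\to j$ whenever $\partial z_j/\partial w_m\neq0$, allowing loops. Suppose there is a directed cycle, and let $S$ be the vertex set of a shortest one. There are no other edges within $S$, so $\det(\partial z_j/\partial w_m)_{j,m\in S}\neq0$. Then we could replace $I$ by $I\cup S$. Hence there is no cycle, and we can order the indices as required. Finally $d\geq1$, since $z_1$ is not constant.
\end{proof}

Choose a non-zero polynomial $\Delta(\bu,\bv)$ such that $V^\circ=V\cap\{\Delta\neq0\}$ has the following properties.
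\begin{enumerate}[(i)]
\item It is a finite unramified covering of $\{\Delta\neq0\}\subseteq\CC^n$, obtained by adjoining a root of a monic polynomial with invertible discriminant.
\item The leading coefficient of the minimal polynomial of $z_j$ over $\CC[\bu,w_{d+1},\ldots,w_{j-1}]$ has no zero on $V^\circ$.
\item Each first partial derivative of each $z_j$ with respect to $(\bu,\bv)$ is identically zero or has no zero on $V^\circ$.
\end{enumerate}
Let $k\subset\CC$ be a countable field of definition for these data.

For $B\subseteq\{d+1,\ldots,n\}$ and $\bg\in G^n$, define the set of partial solutions
\[
\mathcal Y_{B,\bg}:=\{p\in V^\circ: z_j\notin\ZZ^{\leq0}\text{ and }w_j=g_j(\Gamma(z_j))\text{ for all }j\in B\}.
\]
By triangularity it is a manifold, with local coordinates $\bx=(\bu,(w_j)_{j>d,\,j\notin B})$. The next lemma takes the place of an Ax--Schanuel theorem.

\begin{lemma}\label{lem:partial}
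For almost every $\bg$ and for every $B$, each non-empty open subset of $\mathcal Y_{B,\bg}$ is Zariski dense in $V$.
\end{lemma}

\begin{proof}
Fix $B$, and a basis $\phi_1,\ldots,\phi_N$ of the polynomial functions on $V$ up to a given degree. It suffices to show that, for almost every $\bg$, these are linearly independent on every non-empty open subset of $\mathcal Y_{B,\bg}$.

Consider more generally the manifold $\mathcal Y_{\mathbf f}$ defined locally by $w_j=f_j(z_j)$, $j\in B$, for arbitrary holomorphic $f_j$. By triangularity, each derivative $\partial_\bx^\alpha\phi_b$ along $\mathcal Y_{\mathbf f}$ is a polynomial in the $f_j^{(r)}(z_j)$, $r\geq1$. Its coefficients are regular on $V^\circ$ and do not depend on $\mathbf f$.

Some germ of some $\mathcal Y_{\mathbf f}$ is Zariski dense in $V$. To see this, fix a point of $V^\circ$ and choose the $f_j$ in increasing order of $j$, keeping $\bx$ and the $w_j$ already constructed algebraically independent. At stage $j$ the germ $z_j$ is then non-constant, so the functions $e^{\lambda z_j}$ generate a field of infinite transcendence degree. We can therefore take $f_j(z)=e^{\lambda z}+c$ for suitable $\lambda$ and $c$. It follows that for some multi-indices $\alpha_1,\ldots,\alpha_N$, the polynomial $\Phi$ which expresses $\det(\partial_\bx^{\alpha_a}\phi_b)_{a,b}$ is not zero.

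Let $\mathcal J=\{(p,\bg):p\in\mathcal Y_{B,\bg}\}$. It is a fibre bundle with connected fibres over the complement of a proper analytic subset of $V^\circ$, so it is a connected manifold. Taking $f_j=g_j\circ\Gamma$ makes $\Phi$ a holomorphic function on $\mathcal J$.

Consider the points of $\mathcal J$ at which $g_j$ is multiplication by $w_j/\Gamma(z_j)$ for all $j\in B$. There
\[
f_j^{(r)}(z_j)=w_j\big(\psi^{(r-1)}(z_j)+\text{a polynomial in lower derivatives of $\psi$ at $z_j$}\big).
\]
As functions of $p$, these are algebraically independent over $\CC(V)$ by Corollary~\ref{cor:AL}. So $\Phi$ does not vanish identically on $\mathcal J$, and its zero set has measure zero. Since $(\bx,\bg)$ are local coordinates on $\mathcal J$, Fubini's theorem shows that for almost every $\bg$ this zero set has empty interior in $\mathcal Y_{B,\bg}$.
\end{proof}

We will parametrize part of $\mathcal Y_{B,\bg}$ near infinity. For a tuple of variables $\bX$, let $\cR$ be the ring of functions
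\[
H(t,\bX)=t^Ch(t^{-1/e},t^C\bX),
\]
where $C,e$ are positive integers and $h$ is a convergent power series. Note that $H(t,0)\in F$. By enlarging $C$, one checks the following.
\begin{itemize}
\item $H$ is invertible if $H(t,0)\neq0$.
\item $\Gamma(H)\in\cR$ if $H(t,0)$ is bounded and not in $\ZZ^{\leq0}$.
\item Elements which vanish at $\bX=0$ can be substituted for the variables.
\item A simple root of a polynomial over $\cR$ at $\bX=0$ lifts to a root in $\cR$ (rescale and use the implicit function theorem).
\end{itemize}
If $\bX^*$ has entries in $\mm$, then $H(t,\bX^*)$ is defined and lies in $H(t,0)+\mm$.

\begin{lemma}\label{lem:series}
Let $\bX^*$ have entries in $\mm$ and be valuation independent over $F$. Then $H(t,\bX^*)\neq0$ for every non-zero $H\in\cR$.
\end{lemma}

\begin{proof}
Expand $H=\sum_ac_a\bX^a$ with $c_a\in F$. Let $S$ be the finite set of minimal exponents with $c_a\neq0$. Then $H=\sum_{a\in S}\bX^aH_a$, where $H_a\in\cR$ and $H_a(t,0)=c_a$. So $H(t,\bX^*)$ differs from $\sum_{a\in S}c_a(\bX^*)^a$ by an element of strictly larger valuation.
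\end{proof}

\subsection{The proofs}

Take $\bl$ as in Notation~\ref{notn:curve}, with $D\geq\max(\deg V,\deg\Delta)$. Choose a point $p^*=(\bz^*,\bw^*)$ of $V^\circ$ over $(\bl,\bv)$, where $\bv$ is a tuple of indeterminates. Then $K^*=k(t,p^*)$ is a finite extension of $k(t,\bv)$, and $z_j^*$ is algebraic over $k(t,w^*_{d+1},\ldots,w^*_{j-1})$.

A proper hyperplane section of $V$ projects into a hypersurface of degree at most $\deg V$ in the $(\bu,\bv)$-space. So $p^*$ lies on no such section, and it satisfies no relation $z_i=b$ or $z_i=az_j+b$ with $a,b\in\QQ$ and $i\neq j$.

Suppose that $j>d$ and $z_j^*\in\QQ[t]$. Then by (iii), $z_j$ depends only on $\bu$. In this case we let $\iota(j)$ be the least $i$ with $\partial z_j/\partial u_i\neq0$.

For $j>d$, let $z_j^0\in F$ be the image of $z_j^*$ under an embedding over $k(t)$. We define its \emph{limit value} $\lambda_j\in\mathbb P^1(F)$ as follows. If $z_j^0$ is bounded, then $\lambda_j=\Gamma(z_j^0)$. If $z_j^0$ is unbounded, put
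\[
\gamma_j=\begin{cases}\Gf(z_j^0)&\text{if $z_j^0$ is not polar},\\ \Gf(z_j^0)/\epsilon_{\iota(j)}&\text{if $z_j^0$ is polar}.\end{cases}
\]
By Proposition~\ref{prop:values}(ii) and Notation~\ref{notn:curve}, $\val\gamma_j\neq0$. We put $\lambda_j=0$ and $\sigma_j=1$ if $\gamma_j\in\mm$, and otherwise $\lambda_j=\infty$ and $\sigma_j=-1$.

\begin{prop}\label{prop:model}
Let $\bg$ satisfy the conclusion of Lemma~\ref{lem:partial}. Suppose there is an embedding $K^*\to F$ over $k(t)$ such that the image $p^0=(\bz^0,\bw^0)$ of $p^*$ satisfies
\begin{equation}\label{eq:model}
w_j^0=g_j(\lambda_j)\quad(j>d),\qquad w_i^0\notin\{g_i(0),g_i(\infty)\}\quad(i\leq d).
\end{equation}
Then $V\cap\Gamma_\bg$ is Zariski dense in $V$.
\end{prop}

\begin{proof}
Let $B$ be the set of $j$ for which $z_j^0$ is bounded, and let $U\supseteq\{1,\ldots,d\}$ be its complement. We use variables $\bX=(X_m)_{m\in U}$.

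By (i), the coordinates on the sheet of $V^\circ$ through $p^0$ are elements of the ring $\cR$ in the variables $\bu-\bl$ and $\bv-\bv^0$. The coordinate $z_j$ does not involve $w_m$ for $m\geq j$. So we can substitute, in increasing order of the index,
\[
z_i=\ell_i+X_i\ \ (i\leq d),\qquad w_j=g_j(X_j^{\sigma_j})\ \ (j\in U,\ j>d),\qquad w_j=g_j(\Gamma(z_j))\ \ (j\in B).
\]
By \eqref{eq:model} this gives a point $p(t,\bX)\in V^\circ(\cR)$ with $p(t,0)=p^0$. For fixed large real $t$, the map $\bX\mapsto p(t,\bX)$ parametrizes a non-empty open subset of $\mathcal Y_{B,\bg}$. Therefore
\begin{equation}\label{eq:nonzero}
h(p(t,\bX))\neq0\text{ in }\cR\quad\text{for every polynomial $h$ not identically zero on $V$}.
\end{equation}

It remains to solve the equations indexed by $U$. For $i\leq d$ put $x_i=g_i^{-1}(w_i^0)$, which lies in $F^\times$ by \eqref{eq:model}. For $\bxi\in\SC^d$ with all $|\xi_i|\leq\frac12$, define recursively
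\[
X_i=\epsilon_i(1+\xi_i)/x_i\quad(i\leq d),\qquad X_j=\Gamma(z_j(t,\bX))^{\sigma_j}\quad(j\in U,\ j>d).
\]
Here $z_j(t,\bX)$ involves only the $X_m$ with $m<j$.

We check by induction that every $X_j$ is defined and lies in $\mm$. This is clear for $j\leq d$. For $j>d$, the induction hypothesis gives $z_j-z_j^0\in\mm$. If $z_j^0$ is not polar, then Proposition~\ref{prop:values}(i) gives
\begin{equation}\label{eq:nonpolar}
\Gamma(z_j)\approx\gamma_j.
\end{equation}
If $z_j^0$ is polar, put $i=\iota(j)$ and $A_j=(\partial z_j/\partial u_i)(p^0)\in F^\times$. Since $X_m/X_i\in\mm$ for $i<m\leq d$, we have $z_j-z_j^0\approx A_jX_i$. Hence
\begin{equation}\label{eq:polar}
\Gamma(z_j)\approx\frac{x_i}{A_j(1+\xi_i)}\,\gamma_j.
\end{equation}
In both cases $X_j\in\mm$, by the choice of $\sigma_j$.

The resulting point $p(t,\bX)$ depends continuously on $\bxi$, and satisfies $w_j=g_j(\Gamma(z_j))$ for all $j>d$. For $i\leq d$ we have $g_i^{-1}(w_i)\approx x_i$ and $\Gamma(z_i)\approx x_i/(1+\xi_i)$, so
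\[
\frac{g_i^{-1}(w_i)}{\Gamma(z_i)}-1\in\xi_i+\mm.
\]
As in \S\ref{sec:exact}, Brouwer's theorem gives $\bxi$ at which all these expressions vanish, and then each $\xi_i\in\mm$. Let $\bX^*$ be the corresponding value of $\bX$. The point $p(t,\bX^*)$ lies on $V\cap\Gamma_\bg$.

By \eqref{eq:nonpolar} and \eqref{eq:polar}, $\bX^*$ is obtained from $(\Gf(z_m^0))_{m\in U}$ by an invertible monomial change of variables and multiplication by elements of $F^\times(1+\mm)$. The $z_m^0$ with $m\in U$ are unbounded and pairwise unrelated. So $\bX^*$ is valuation independent over $F$, by Proposition~\ref{prop:values}(iii). By \eqref{eq:nonzero} and Lemma~\ref{lem:series}, $h(p(t,\bX^*))\neq0$ for every polynomial $h$ not identically zero on $V$. By \L o\'s's theorem, no such $h$ vanishes on all of $V\cap\Gamma_\bg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct the embedding required in Proposition~\ref{prop:model}, choosing $g_{d+1},\ldots,g_n$ in this order. Let $j>d$, and suppose we have embedded the field
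\[
k(t,z^*_{d+1},w^*_{d+1},\ldots,z^*_{j-1},w^*_{j-1}).
\]
The element $z_j^*$ is algebraic over it, so the embedding extends to $z_j^*$. This determines $z_j^0$ and $\lambda_j$.

The image so far has a countable algebraic closure in $F$. For each $f\in\mathbb P^1(F)$, the set $\{g\in G:g(\lambda_j)=f\}$ is null. So for almost every $g_j$, the element $g_j(\lambda_j)$ lies in $F$ and is transcendental over that image. We may then send $w_j^*$ to it.

After stage $n$, we extend the embedding to the finite extension $K^*$. This determines $w_1^0,\ldots,w_d^0$, and the second condition in \eqref{eq:model} holds for almost every $(g_1,\ldots,g_d)$.

The set of $\bg$ for which $V\cap\Gamma_\bg$ is Zariski dense is Borel. Indeed, for each degree, the existence of points $p_1,\ldots,p_N\in V\cap\Gamma_\bg$ with $\det(\phi_b(p_a))\neq0$ defines a $\sigma$-compact subset of $G^n$, where the $\phi_b$ are as in the proof of Lemma~\ref{lem:partial}. Take the complement of this Borel set, and remove from it a Borel null set outside which Lemma~\ref{lem:partial} holds. By Proposition~\ref{prop:model}, what remains contains none of the tuples chosen above. So it is null by Fubini's theorem.
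\end{proof}

We finish by showing that broadness is exactly the right condition.

\begin{cor}\label{cor:dichotomy}
Let $V\subseteq\CC^{2n}$ be irreducible and free. If $V$ is broad, then $V\cap\Gamma_\bg\neq\emptyset$ for all $\bg$ in an open dense subset of $G^n$ of full measure. If $V$ is not broad, then $V\cap\Gamma_\bg=\emptyset$ for almost every $\bg$.
\end{cor}

\begin{proof}
Let $V$ be broad. The pairs $(p,\bg)$, where $p\in\Gamma_\bg$ is a smooth point of $V$, form a manifold. By Theorem~\ref{thm:main} and Sard's theorem, almost every $\bg$ is a regular value of its projection to $G^n$ and has a non-empty fibre. Such a $\bg$ is an interior point of the image.

Now suppose that the projection $V_S$ of $V$ to $(z_i,w_i)_{i\in S}$ has dimension less than $|S|$. The corresponding set of pairs in $V_S\times G^S$ has dimension at most $\dim V_S+2|S|<\dim G^S$. So its image in $G^S$ is null.
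\end{proof}

\begin{thebibliography}{AKM23}
\small

\bibitem[Asl26]{Aslanyan} V. Aslanyan, \emph{Modular Existential Closedness}, arXiv:2610.35409.

\bibitem[AK22]{AK} V. Aslanyan and J. Kirby, \emph{Blurrings of the $j$-function}, Q. J. Math. \textbf{73} (2022).

\bibitem[AKM23]{AKM} V. Aslanyan, J. Kirby and V. Mantova, \emph{A geometric approach to some systems of exponential equations}, Int. Math. Res. Not. (2023).

\bibitem[Bal94]{Balser} W. Balser, \emph{From Divergent Power Series to Analytic Functions}, Lecture Notes in Math. 1582, Springer, 1994.

\bibitem[Bos94]{Bosh} M. Boshernitzan, \emph{Uniform distribution and Hardy fields}, J. Anal. Math. \textbf{62} (1994), 225--240.

\bibitem[BM17]{BM} W. D. Brownawell and D. Masser, \emph{Zero estimates with moving targets}, J. Lond. Math. Soc. \textbf{95} (2017), 441--454.

\bibitem[DP25]{DVP} L. Di Vizio and F. Pellarin, \emph{The Carlitz module and a differential Ax--Lindemann--Weierstrass theorem for the Euler gamma function}, arXiv:2508.21237.

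\bibitem[EH21]{EH} S. Eterovi\'c and S. Herrero, \emph{Solutions of equations involving the modular $j$ function}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem[EP23]{EP} S. Eterovi\'c and A. Padgett, \emph{Some equations involving the Gamma function}, arXiv:2310.01658.

\bibitem[EPZ25]{EPZ} S. Eterovi\'c, A. Padgett and R. Zhao, \emph{Bialgebraic varieties of the Gamma function}, preprint, 2025.

\bibitem[Gal23]{Gallinaro} F. Gallinaro, \emph{Exponential sums equations and tropical geometry}, Selecta Math. \textbf{29} (2023).

\bibitem[Kir19]{Kirby} J. Kirby, \emph{Blurred complex exponentiation}, Selecta Math. \textbf{25} (2019).

\bibitem[MR92]{MR} B. Malgrange and J.-P. Ramis, \emph{Fonctions multisommables}, Ann. Inst. Fourier \textbf{42} (1992), 353--368.

\bibitem[MM24]{MM} V. Mantova and D. Masser, \emph{Polynomial-exponential equations: some new cases of solvability}, Proc. Lond. Math. Soc. (2024).

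\bibitem[Rad42]{Rado} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford \textbf{13} (1942), 83--89.

\bibitem[Sau14]{Sauzin} D. Sauzin, \emph{Introduction to 1-summability and resurgence}, arXiv:1405.0356.

\bibitem[Zil05]{Zilber} B. Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic \textbf{132} (2005), 67--95.

\end{thebibliography}

\end{document}
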